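\documentclass[10pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\An}{\mathcal{A}}
\newcommand{\Di}{\mathcal{B}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1}\quad}

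\begin{document}

\title{Blow-up before the time $1/\eps$ for the Green--Naghdi equations with large topography variations and an exponentially small force}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over a bottom with large variations, waves of amplitude $\eps$ are expected to exist for a time of order $1/\eps$. For the Green--Naghdi equations this question was left open by Duch\^ene and Israwi. We show that in dimension $2$ the answer is negative as soon as one allows a smooth force, even one that is exponentially small with all its derivatives. The shallowness $\mu>0$ is fixed but arbitrary, and the bottom is any smooth radial basin with a flat centre. For every $\kappa\in(2/3,1)$ we construct data, bounded in every Sobolev norm, for which the \emph{unforced} solution has a slope $\eps|\nabla\zeta|_\infty\geq c\,\eps^{1-3\kappa/2}\gg1$ at time $\eps^{-\kappa}$. A compactly supported force of size $\exp(-\eps^{-c})$ then makes the slope infinite within one unit of time, while the amplitude stays small. The proof combines a resonant absorption of waves, already present in the linearized Boussinesq--Peregrine equation, with a cascade of Rayleigh--Taylor instabilities created by the slope of the bottom.
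\end{abstract}

\section{Introduction}

We first present the equations and what is known about their time of existence over a large topography. We then state our result, explain its mechanism and its limits, and fix the notations.

\subsection{The Green--Naghdi and Boussinesq--Peregrine equations}

The unknowns are the surface elevation $\zeta(t,x)$ and the vertically averaged velocity $V(t,x)$, with $x\in\R^2$. The parameters $\eps$, $\mu$ and $\beta$ measure the nonlinearity, the shallowness and the size of the bottom variations. The depth at rest is $h_b=1-\beta b$, the bottom is at height $B=-h_b$, and the total depth is $h=h_b+\eps\zeta$. With $D=\partial_t+\eps V\cdot\nabla$, the Green--Naghdi equations with a force $f$ are
\begin{equation}\label{GN}
\left\{\begin{aligned}
&\partial_t\zeta+\nabla\cdot(hV)=0,\\
&DV+\nabla\zeta+\frac{\mu}{\eps}\Big[\frac1h\nabla\Big(h^2\big(\tfrac13D^2h+\tfrac12D^2B\big)\Big)+\big(\tfrac12D^2h+D^2B\big)\nabla B\Big]=f.
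\end{aligned}\right.
\end{equation}
Substituting $Dh=-\eps h\nabla\cdot V$ and $DB=\eps V\cdot\nabla B$ gives the usual form \cite{Lannes,DI}. If $f=0$ and the terms of size $\eps\mu$ are dropped, the second equation becomes the Boussinesq--Peregrine equation
\begin{equation}\label{BP}
(I+\mu\mathcal T_b)\partial_tV+\eps V\cdot\nabla V+\nabla\zeta=0,\qquad
\mathcal T_bV=-\frac{h_b}2\nabla\nabla\cdot(h_bV)+\frac{h_b^2}6\nabla\nabla\cdot V .
\end{equation}
The two models have the same linearization at rest.

\subsection{Long time existence over a large topography}

Both systems are well posed in Sobolev spaces for a time of order $1/\max(\eps,\beta)$, see \cite{AL,DI}. When $\beta$ is of order one, this is much shorter than the time $1/\eps$ on which nonlinear effects are expected. For the Shallow-Water equations ($\mu=0$), Bresch and M\'etivier \cite{BM} reached the time $1/\eps$ for all $\beta$. M\'esognon-Gireau \cite{MGww} extended their method to the Water Waves equations with surface tension, and the case without surface tension is the subject of the recent work \cite{FM}.

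The method estimates time derivatives first and recovers space derivatives from the equation. It does not apply to \eqref{GN} or \eqref{BP}, whose linear frequencies are bounded. For this reason M\'esognon-Gireau \cite{MG} replaced \eqref{BP} by another model of the same formal precision, and studied the time $1/\eps$ in dimension $1$. Other Boussinesq-like systems are treated in \cite{LSX}. Duch\^ene and Israwi \cite[Section 1]{DI} ask whether \eqref{GN} itself is well posed on the time scale $1/\eps$, uniformly in $\eps$, and leave this as an open problem.

\subsection{Main result}

We consider bottoms which form a basin:
\begin{equation}\label{basin}
\begin{gathered}
h_b\text{ is smooth, radial, non-increasing in }|x|\text{ and not constant,}\\
h_b\text{ is constant near the origin and equal to }1\text{ for large }|x|.
\end{gathered}
\end{equation}
The basin may be as gentle as one likes.

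\begin{theorem}\label{main}
Assume \eqref{basin}, and fix $\mu>0$ and $2/3<\kappa<1$. There are positive constants $c$, $C_N$ and $\eps_N$ $(N\in\mathbb N)$ with the following property. For every $0<\eps<\eps_0$ there exist radial data with
\[
|\zeta^0|_{H^N}+|V^0|_{H^N}\leq C_N\qquad\text{for all }N,
\]
a time $T^*\in(\eps^{-\kappa},\eps^{-\kappa}+1)$, a force $f\in C^\infty([0,T^*]\times\R^2)$, and a solution $(\zeta,V)$ of \eqref{GN} with these data, belonging to $C^\infty([0,T^*);H^N(\R^2))$ for all $N$, such that:
\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item The force vanishes for $t\leq\eps^{-\kappa}$, and $\eps|\nabla\zeta(\eps^{-\kappa})|_\infty\geq c\,\eps^{1-3\kappa/2}$.
\item The force is supported in a disc of radius $\eps^c$, and $|f|_{C^N([0,T^*]\times\R^2)}\leq\exp(-\eps^{-c})$ if $\eps<\eps_N$.
\item One has $|h-h_b|_\infty\leq C_0\,\eps^{1-\kappa/2}$ and $|V|_\infty\leq C_0$ on $[0,T^*)$, but
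\[
\limsup_{t\to T^*}|\nabla\zeta(t)|_\infty=+\infty .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{itemize}[label=--,itemsep=0pt]
\item Point (1) involves no force. It excludes uniform estimates on the time scale $1/\eps$, not only for $\zeta$ but even for $\eps\zeta$ in $W^{1,\infty}$.
\item Points (2) and (3) exclude any existence theorem on this time scale that tolerates a source term of size $\eps^M$ in $H^N$, however large $M$ and $N$ are. Such robustness is what is used to justify a model, since the Water Waves solution satisfies \eqref{GN} only up to a residual.
\item The data are irrotational in the sense of \cite{DI}. The force is not a gradient, but the potential vorticity only changes at the rate $\operatorname{curl}f/h$ along trajectories. It stays exponentially small until $T^*$.
\end{itemize}
\end{remark}

\begin{remark}
Three things are not proved here. We do not obtain an actual singularity with $f=0$. The threshold $\eps_0$ depends on $\mu$, so the theorem concerns the part $\eps\ll\mu$ of the range $\eps=O(\mu)$ and says nothing about $\eps\sim\mu$. Finally, only the linear part of the argument (Proposition \ref{linear}) is established for \eqref{BP}.
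\end{remark}

The proof rests on two mechanisms. The first one is linear. At depth $h_b$, the model propagates no frequency above $\sqrt{3/(\mu h_b)}$. A wave train that enters the basin is therefore stopped on the circle where its frequency equals this cut-off. A train of length $T$ and amplitude $T^{-1/2}$ is bounded in all Sobolev norms. Its energy is deposited in a layer of width $1/T$, where $\zeta\sim T^{1/2}$ and $\nabla\zeta\sim T^{3/2}$. We show that this remains true for the nonlinear equations as long as $T\ll1/\eps$, although $\eps\nabla\zeta$ becomes large when $T\gg\eps^{-2/3}$. The phenomenon is known in plasma physics as resonant absorption \cite{Barston,CH}. Here it is a defect of the model, because the Water Waves equations have no cut-off frequency.

The second mechanism is nonlinear. At small scales, \eqref{GN} behaves like a two-dimensional stratified fluid, in which the elevation is the buoyancy and the slope of the bottom is the gravity. Part of the steep layer is unstably stratified. We use this instability to amplify three short waves. The first two steer the third one, which at a well chosen instant carries no shear and forms a much stronger unstable stratification. This step is repeated infinitely many times.

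Blow-up by successive amplification of layers, with the errors placed in a force, is due to C\'ordoba and Mart\'inez-Zoroa \cite{CMZ,CMZ2}, and was carried out for the buoyancy-driven Boussinesq system in \cite{CLM}. The idea of amplifying a plane wave by the Rayleigh--Taylor instability, and then returning it to a position where it creates no shear, comes from the work of Alp\"oge and Buckmaster \cite{AB} on that system with a smooth force; see also \cite{SWZ}. For unforced constructions for the Euler equations, see \cite{OAI,ABC,SWZ}. The short wave analysis follows \cite{FV,LH}. What is specific to this paper is the passage from small smooth data to a steep layer before the time $1/\eps$, the identification of the buoyancy structure in \eqref{GN}, and the steering by two auxiliary waves.

The paper is organized as follows:
\begin{itemize}[label=--,itemsep=0pt]
\item In Section \ref{s:lag} we write the equations in Lagrangian variables.
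\item In Sections \ref{s:lin} and \ref{s:rad} we construct the steep radial solution, first for the linearized equation and then for \eqref{GN}.
\item In Section \ref{s:packet} we show how to add a short wave to a given solution.
\item In Section \ref{s:cascade} we build the cascade and prove Theorem \ref{main}. An ODE lemma is postponed to the Appendix.
\end{itemize}

\subsection{Notations}

We write $|\cdot|_2$, $|\cdot|_\infty$, $|\cdot|_{H^N}$ for the usual norms on $\R^2$. The norms $|\cdot|_{C^k}$ include time derivatives. Particles are labelled by $a\in\R^2$, and $r=|a|$. A dot denotes $\partial_t$ at fixed $a$. The operators $\nabla_a$ and $\dv$ act on labels, while $\nabla$ is the gradient in $x$. We set $u\times v=u_1v_2-u_2v_1$ and $(m\otimes\xi)v=(\xi\cdot v)m$. All constants may depend on $h_b$, $\mu$ and $\kappa$.

\section{Lagrangian formulation}\label{s:lag}

We replace $(t,x)$ by $(t,x)/\sqrt\mu$ and $(\zeta,V,f)$ by $(\eps\zeta,\eps V,\eps\sqrt\mu f)$. This gives \eqref{GN} with $\eps=\mu=1$ and preserves \eqref{basin}. From now on $\eps$ is only the size of the data. We set
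\begin{equation}\label{scales}
T=\eps^{-\kappa}/\sqrt\mu,\qquad\delta=\eps T^{1/2},\qquad\text{so that}\quad \eps T\to0,\quad\delta^2T\to0,\quad\delta T\to\infty\quad\text{as }\eps\to0.
\end{equation}

A \emph{motion} is a smooth map $X:[0,t_1]\times\R^2\to\R^2$ such that each $X(t,\cdot)$ is an orientation preserving diffeomorphism. In the spirit of \cite{MS}, we associate with it
\begin{equation}\label{defP}
\begin{gathered}
F=\nabla_aX,\qquad h=\frac{h_b(a)}{\det F},\qquad \sB=B(X),\qquad
P=h^2\big(\tfrac12+\tfrac13\ddot h+\tfrac12\ddot\sB\big),\qquad \Pi=1+\tfrac12\ddot h+\ddot\sB,\\
\Res[X]=\ddot X+\Pi\,\nabla B(X)+h^{-1}\nabla P,\qquad\text{where }\nabla=F^{-T}\nabla_a .
\end{gathered}
\end{equation}
The depth $h\circ X^{-1}$ and the velocity $\dot X\circ X^{-1}$ solve \eqref{GN} with the force $f[X]=\Res[X]\circ X^{-1}$. We therefore have to construct a motion with a small force.

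The \emph{buoyancy} and the \emph{effective gravity} are
\begin{equation}\label{defe}
\Theta=h+\tfrac32\sB=\zeta+\tfrac12\sB,\qquad
\be=\frac{\nabla P}{h^2}+\frac{3P\,\nabla B}{h^3}
=\frac{\Res[X]-\ddot X-\Pi\nabla B}{h}+\frac{3P\,\nabla B}{h^3}.
\end{equation}
With $\Omega^2=6P/h^3$, the definition of $P$ gives
\begin{equation}\label{osc}
\ddot\Theta=\frac{3P}{h^2}-\frac32,\qquad\text{hence}\qquad \nabla_a\ddot\Theta+\Omega^2\,\nabla_a\Theta=3F^T\be .
\end{equation}
At rest, $\be=\nabla B/(2h_b)$ and $\Omega$ equals the cut-off frequency $\omega_0=\sqrt{3/h_b}$. We also write $G=\nabla\Theta$ and $G^\sharp=\nabla\dot\Theta$.

\begin{definition}\label{def}
Fix a label $a_*$, and let $X$ be a motion and $I=[t_0,t_1]$.
\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item $X$ satisfies (H) on $I$, with constant $C_H$, if $C_H^{-1}\leq h\leq C_H$ on $I\times\R^2$, and if on $I\times\{a_*\}$ one has $|\be|\geq C_H^{-1}$ and $|\be|+|\dot\be|+|\dot X|+|P|\leq C_H$.
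\item $X$ is \emph{$(\sigma,L)$-unstable} on $I$ if $t_1-t_0=L/\sigma$, $\sigma\geq L^3$, and if on $I\times\{a_*\}$ the matrix $\Phi(t)=F(t)F(t_0)^{-1}$ satisfies
\begin{equation}\label{unst}
|\Phi-\mathrm{Id}|+\sigma^{-1}|\dot\Phi|+|\sigma^{-2}G+\be(t_0)|+\sigma^{-3}|G^\sharp|\leq L^{-2}.
\end{equation}
\end{enumerate}
\end{definition}

Condition \eqref{unst} says that the buoyancy gradient is opposite to $\be$, and that the fluid around $a_*$ is hardly deformed during about $L$ times the growth time of the instability.

\section{Resonant absorption for the linearized equation}\label{s:lin}

A radial field is a field of the form $\bv=v(r)a/r$. Since $v=r^{-1}\int_0^r(\dv\bv)\,r'dr'$ and $\bv$ is curl free, radial fields in $H^1$ satisfy
\begin{equation}\label{radial}
|v|_\infty+|v/r|_2+|\nabla_a\bv|_2\lesssim|\dv\bv|_2,\qquad
|v/r|_\infty+|\nabla_a\bv|_\infty\lesssim|\dv\bv|_\infty,\qquad |v/r|_{H^N}\leq|\dv\bv|_{H^N}.
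\end{equation}
The linearization at rest of \eqref{GN}, or of \eqref{BP}, written for the displacement $\bs$, is
\begin{equation}\label{lineq}
\M\ddot\bs=h_b\nabla_a\dv(h_b\bs),\qquad \M=h_b(I+\mathcal T_b).
\end{equation}
The operator $\M$ is symmetric, and
\[
(\M\bv,\bv)_2=\int h_b\Big(|\bv|^2+\tfrac1{12}(h_b\dv\bv)^2+\big(\tfrac12h_b\dv\bv+\nabla_ah_b\cdot\bv\big)^2\Big)
\]
is equivalent to $|\bv|_{H^1}^2$ on radial fields. Equation \eqref{lineq} conserves $\|\bs\|_{\mathcal E}^2=(\M\dot\bs,\dot\bs)_2+|\dv(h_b\bs)|_2^2$.

\begin{proposition}\label{linear}
There are $r_*>0$ with $h_b'(r_*)<0$, a Schwartz function $\Psi$ with $\Psi(0)=1$, and for large $T$ a radial solution $\bs^T$ of \eqref{lineq}, smooth in time with values in every $H^N$, such that
\[
|\bs^T(0)|_{H^N}+|\dot\bs^T(0)|_{H^N}\leq C_N,\qquad
T^{-1/2}\,\dv\bs^T\Big(T,r_*+\frac\rho T\Big)\underset{T\to\infty}{\longrightarrow}\Psi(\rho)
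\]
locally uniformly in $\rho\in\R$.
\end{proposition}

\begin{proof}
\step{1} \emph{Time harmonic solutions.} The field with radial component $e^{i\omega t}w(r)/(rh_b)$ solves \eqref{lineq} if and only if
\begin{equation}\label{SL}
(\mathsf p\,w')'+\omega^2\mathcal W\,w=0,\qquad
\mathsf p=\frac1r\Big(1-\frac{\omega^2}{\omega_0^2}\Big),\qquad
\mathcal W=\frac1{rh_b}+\frac{h_b^2}6\Big(\frac{(1/h_b)'}r\Big)' .
\end{equation}
On the closed central disc where $h_b$ is constant, $\mathcal W>0$. We can thus choose $r_*$ slightly outside this disc, with $h_b'(r_*)<0$ and $\mathcal W>0$ on $(0,r_*]$. Let $\omega$ be close to $\omega_*=\omega_0(r_*)$. Then $\mathsf p$ has a single zero $r_\omega$, which is simple, and $\mathsf p<0$ on $(0,r_\omega)$.

Let $w$ be the solution on $(0,r_\omega)$ that is regular at the origin. Near $0$ it is $rI_1(kr)$ for some $k>0$, where $I_1$ is the modified Bessel function. Since $(|\mathsf p|w')'=\omega^2\mathcal Ww$, the functions $w$ and $|\mathsf p|w'$ are positive and increasing. In particular $\mathsf pw'$ does not tend to $0$ at $r_\omega$.

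Near $r_\omega$, the Volterra equation $w_1(r)=1-\omega^2\int_{r_\omega}^r\mathsf p(r')^{-1}\int_{r_\omega}^{r'}\mathcal Ww_1\,dr''dr'$ defines a solution that is smooth in $(r,\omega)$. A second solution is $w_1\int dr/(\mathsf pw_1^2)$. Moreover $r_\omega-r$ is a smooth positive multiple of $\omega-\omega_0(r)$. It follows that
\[
w=\ell(r,\omega)\log(\omega-\omega_0(r))+\tilde w(r,\omega),
\]
where $\ell$ and $\tilde w$ are smooth and $\ell$ is a multiple of $w_1$. By the previous paragraph, $\ell(r_*,\omega_*)\neq0$. We continue $w$ across $r_\omega$ in two ways, by setting
\[
w^\pm=\ell\log(\omega-\omega_0(r)\pm i0)+\tilde w,
\]
and then to all larger $r$ by \eqref{SL}. As $\mathsf p\,\partial_rw^\pm$ is continuous, $w^\pm$ solve \eqref{SL} in the sense of distributions.

\step{2} \emph{Superposition.} Let $\varphi\in C_c^\infty(-\frac14,\frac14)$ have integral $1$, and let $\chi$ be a fixed cutoff equal to $1$ near $\omega_*$. We put $\varphi_T(\omega)=\chi(\omega)\hat\varphi(T(\omega-\omega_*))$ and
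\[
w^T(t,r)=T^{1/2}\int\varphi_T(\omega)\,e^{i\omega(t-T/2)}\,w^-(r,\omega)\,d\omega .
\]
This defines a smooth complex solution of \eqref{lineq}.

If $\psi(r,\omega)$ is smooth, then $\int\varphi_T\,\psi\,e^{i\omega\tau}d\omega$ is the convolution in $\tau$ of a Schwartz function with a bounded function supported in $|\tau|\leq T/4$. For $|\tau|\geq T/2$ it is therefore $O(|\tau|^{-\infty})$, with all its derivatives, locally uniformly in $r$. Next, $\log(\cdot-i0)$ is the Fourier transform of a tempered distribution supported in $\tau\geq0$, and $\log(\cdot+i0)$ is that of one supported in $\tau\leq0$. Hence, on compact sets and with all derivatives, $w^T$ is $O(T^{-\infty})$ at $t=0$, and the same integral formed with $w^+$ is $O(T^{-\infty})$ at $t=T$. Subtracting the latter, we get near $r_*$
\[
w^T(T,r)=-2\pi i\,T^{1/2}\int_{\omega<\omega_0(r)}\varphi_T(\omega)\,e^{i\omega T/2}\,\ell(r,\omega)\,d\omega+O(T^{-\infty}).
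\]
When we differentiate in $r$, all terms are $O(T^{-1/2})$ except the boundary term. So the divergence of the corresponding field at $r=r_*+\rho/T$ is
\[
c_*\,e^{i\omega_*T/2}\,T^{1/2}\Big(e^{i\omega_0'(r_*)\rho/2}\,\hat\varphi\big(\omega_0'(r_*)\rho\big)+o(1)\Big),\qquad c_*\neq0 .
\]
We divide by $c_*e^{i\omega_*T/2}$ and take the real part to define $\bs^T$.

\step{3} \emph{The far field.} Where $h_b=1$, the function $w^-/r$ is a combination of Hankel functions. It has the form $r^{-1/2}\sum_\pm c_\pm(r,\omega)e^{\pm ik(\omega)r}$, where $k'>0$ and $c_\pm$ are bounded with all their derivatives. For $0\leq t\leq T$, every derivative of $r^{1/2}s^T$ is therefore $O(T^{-1/2})$. For $r\geq CT$, two integrations by parts in $\omega$ improve this to $O(T^{-1/2}(T/r)^2)$. This gives the uniform $H^N$ bounds.
\end{proof}

\section{A steep solution of the unforced equations}\label{s:rad}

\begin{theorem}\label{steep}
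For $\eps$ small there are a radial motion $X^0$ on $[0,T+1]$ with $\Res[X^0]=0$, and a label $a_*$, such that:
\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item The solution is smooth in time with values in every $H^N$, and its data are $O(\eps)$ in every $H^N$. One has $|\zeta|_\infty\lesssim\delta$ and $|\dot X^0|_\infty+|X^0-a|_\infty\lesssim\eps$.
\item On a disc $\Di$ of fixed radius centred at $a_*$, one has $|X^0|_{C^k([0,T+1]\times\Di)}\leq T^{C_k}$ for all $k$.
\item $X^0$ satisfies (H) with a constant independent of $\eps$. It is $(\sigma_0,\sigma_0^{1/4})$-unstable on an interval starting at $T$, with $\sigma_0^2\sim\delta T$.
\end{enumerate}
\end{theorem}

The time $T$ is much longer than $1/\delta$, so that a direct Gronwall argument is useless. We use the fact that, up to terms of size $\eps$, each particle is an independent oscillator.

\begin{proof}
We write $X=Ra/r$ with $R^2=r^2+2rs$, and we set $\bs=s\,a/r$, $j=\dv\bs$ and $\varrho=r/R$. Then
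\[
h=\frac{h_b}{1+j},\qquad \dot X=\varrho\,\dot\bs,\qquad \ddot X=\varrho\,\ddot\bs-\varrho^3\,\frac{\dot s}r\,\dot\bs .
\]
With $p=P-h_b(a)^2/2$, the equation $\Res[X]=0$ reads
\begin{equation}\label{pq}
\nabla_ap=\bq,\qquad \bq=-h_b\,\varrho\,\big(\ddot X+\Pi\nabla B(X)\big)+h_b\nabla B(a).
\end{equation}
Both $p$ and $\bq$ are smooth functions of $a$, of $(\bs,s/r,j)$ and of their first two time derivatives. They vanish at rest and are affine in the second derivatives. All the terms containing $B$ are supported in a fixed compact annulus $\An$, which avoids the origin. If $p_1$ and $\bq_1$ denote the linear parts, \eqref{pq} becomes
\begin{equation}\label{nl}
\M\ddot\bs-h_b\nabla_a\dv(h_b\bs)=-\nabla_a(p-p_1)+(\bq-\bq_1).
\end{equation}
We take as data $\eps\,(\bs^T,\dot\bs^T)(0)$.

\step{1} \emph{Local existence.} A radial function $\pi$ satisfies
\begin{equation}\label{pt}
|\pi|_\infty\lesssim|\pi|_2+\sup_{r\geq0}\int_r^{r+1}|\partial_r\pi|\,dr' .
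\end{equation}
If $\M\bv=\nabla_a\phi+\psi$, with $\phi$ and $\psi$ radial, then $|\bv|_{H^1}\lesssim|\phi|_2+|\psi|_2$. We apply \eqref{pt} to $\pi=\frac13h_b^3\dv\bv+\frac12h_b^2\nabla_ah_b\cdot\bv+\phi$, for which $|\partial_r\pi|\lesssim|\bv|+|\psi|+1_\An|\dv\bv|$. It follows that $|\dv\bv|_\infty$ is controlled by the $L^2\cap L^\infty$ norms of $\phi$ and $\psi$.

Let $\mathcal X$ be the space of radial fields with norm $|\bv|_{H^1}+|\dv\bv|_\infty$. On the right of \eqref{nl}, the coefficients of $\ddot\bs$ are small when $\bs$ is small in $\mathcal X$. By a Neumann series, \eqref{nl} is an ODE $\ddot\bs=\mathcal F(\bs,\dot\bs)$ on a fixed ball of $\mathcal X^2$, and $\mathcal F$ is smooth with bounded derivatives.

Furthermore $|p|_{H^N}\lesssim|p|_2+|\bq|_{H^{N-1}}$, and $\ddot j$ is a smooth function of $a,p,j,\dot j,\bs,\dot\bs,\ddot\bs$. Moser's estimates and an induction on $N$ give $|\mathcal F(\bs,\dot\bs)|_{H^{N+1}}\leq C_N|(\bs,\dot\bs)|_{H^{N+1}}$ on this ball. So regularity persists as long as the solution stays in the ball.

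\step{2} \emph{The local oscillator.} Assume that on a subinterval $[0,T']$ of $[0,T+1]$
\begin{equation}\label{boot}
\|\bs\|_{\mathcal E}\leq2\eps\|\bs^T\|_{\mathcal E},\qquad |j|_\infty+|\dot j|_\infty\leq\bar\delta:=C_*\delta .
\end{equation}
In Steps 2 to 4 the implicit constants do not depend on $C_*$, provided $\eps$ is small. By \eqref{radial} and \eqref{nl},
\[
|j|_2+|\bs|_\infty+|\dot\bs|_{H^1}+|\ddot\bs|_{H^1}+|p|_2\lesssim\eps .
\]
In particular $|\bs|_2\lesssim\eps T$, and the solution stays in the ball of Step 1. By \eqref{pq}, $|\partial_rp|\lesssim\eps+1_\An(|\dot j|+|\ddot j|)$, so \eqref{pt} gives $|p|_\infty\lesssim\eps$. The definition of $P$ now yields $\ddot h=3j+\frac32j^2+O(\eps)$. In terms of $Z=\dot j+i\omega_0j$, this implies the pointwise relation
\begin{equation}\label{Z}
\dot Z=i\omega_0Z+O(\eps+\bar\delta|Z|).
\end{equation}
The same argument applies to the linear solution $\eps\bs^T$, with an error $O(\eps)$.

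We shall use the following identity. If $\dot Z_l=\pm i\omega_0Z_l+\mathsf r_l$ for $l=1,2,3$, then the sum $n$ of the three signs is odd, hence nonzero, and
\begin{equation}\label{avg}
in\omega_0\,Z_1Z_2Z_3=\partial_t(Z_1Z_2Z_3)-\mathsf r_1Z_2Z_3-Z_1\mathsf r_2Z_3-Z_1Z_2\mathsf r_3 .
\end{equation}

\step{3} \emph{Comparison with the linear solution.} Let $W=\bs-\eps\bs^T$. By \eqref{nl},
\[
\frac{d}{dt}\frac12\|W\|_{\mathcal E}^2=\int(p-p_1)\dv\dot W+\int(\bq-\bq_1)\cdot\dot W .
\]
The terms of $\bq-\bq_1$ are of two kinds. Some are bounded by $|s/r||\ddot\bs|+|\dot s/r||\dot\bs|$, which is $O(\eps^2)$ in $L^2$. The others are supported in $\An$ and are $O(\eps^2)$ in $L^1$. As $|\dot W|_2+|\dot W|_\infty\lesssim\eps$, the last integral is $O(\eps^3)$.

In $p-p_1$ we replace $\ddot j$ by $-\omega_0^2j$, using \eqref{Z}. We obtain a quadratic form in $(j,\dot j)$ with bounded coefficients independent of time, plus a remainder which is $O(\eps^2+\eps\bar\delta^2)$ in $L^2$. The quadratic form contributes a sum of products of three factors. Two of them are $Z$ or $\bar Z$. The third one is the analogous variable for $W$, or its conjugate, and it satisfies \eqref{Z} with the same error. Applying \eqref{avg} and integrating in time, we find
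\begin{equation}\label{close}
\|W\|_{\mathcal E}^2\lesssim\eps^2\big(\bar\delta+\eps T+\bar\delta^2T\big)=o(\eps^2).
\end{equation}
Since $\eps\|\bs^T\|_{\mathcal E}\gtrsim\eps$ by Proposition \ref{linear}, this improves the first bound of \eqref{boot}.

\step{4} \emph{Pointwise bounds.} We have $\Omega^2=\omega_0^2(1+3j)+O(\eps+\bar\delta^2)$. If $\ddot g+\Omega^2g=0$, the quantity $\mathcal N=\dot g^2+\omega_0^2g^2$ therefore satisfies
\[
\dot{\mathcal N}=-6\omega_0^2\,j\,g\,\dot g+O\big((\eps+\bar\delta^2)\mathcal N\big).
\]
By \eqref{avg}, the first term on the right is the time derivative of a quantity $O(\bar\delta\mathcal N)$, up to an error of the same size as the second term. By \eqref{scales}, it follows that
\begin{equation}\label{prop}
\text{the propagator of }\ \ddot g+\Omega^2g=0\ \text{ is uniformly bounded on }[0,T'].
\end{equation}
Let $\theta=\Theta+h_b(a)/2$ be the deviation of $\Theta$ from rest. By \eqref{osc} and \eqref{defe}, $g=\partial_r\theta$ solves $\ddot g+\Omega^2g=O(\eps+\bar\delta1_\An)$. Therefore
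\begin{equation}\label{grad}
|\partial_r\theta|+|\partial_r\dot\theta|\lesssim T(\eps+\bar\delta\,1_\An).
\end{equation}
Moreover $\theta=-h_bj/(1+j)+O(\eps1_\An)$, and this relation can be differentiated in time. In particular $\theta$ and $\dot\theta$ are $O(\eps)$ in $L^2$.

Suppose that $|\theta|$ or $|\dot\theta|$ equals $\lambda$ at some point. If this point is away from the origin, the function exceeds $\lambda/2$ on an annulus of width $\gtrsim\lambda/(T\bar\delta)$, so that $\lambda^3\lesssim\eps^2T\bar\delta=C_*\delta^3$. If it is near the origin, the function exceeds $\lambda/2$ on a disc of radius $\gtrsim\lambda/(\eps T)$, so that $\lambda^4\lesssim\eps^4T^2=\delta^4$. Thus $|j|+|\dot j|\lesssim(1+C_*^{1/3})\delta$. For $C_*$ large this improves the second bound of \eqref{boot}. The solution exists on $[0,T+1]$, and (1) is proved.

\step{5} \emph{Higher derivatives.} By Step 1, all time derivatives of $\bs$ are bounded in $\mathcal X$. Hence all time derivatives of $\Theta$ and of $Y=(R,\dot R,\ddot R,P)$ are bounded near $r_*$. There we have $h=\Theta-\frac32B(R)$ and $\partial_rR=rh_b/(Rh)$. Together with \eqref{osc} and \eqref{pq}, these relations express $\partial_rY$ as a smooth function of $(r,Y,\Theta,\dot\Theta)$.

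Suppose that all derivatives of $(Y,\Theta)$ of order less than $k$ in $r$ are bounded by powers of $T$. Then so are the derivatives $\partial_t^l\partial_r^kY$. By \eqref{osc}, $(\partial_t^2+\Omega^2)\partial_r^k\Theta$ is then bounded by a power of $T$, with all its time derivatives. By \eqref{prop}, so are the derivatives $\partial_t^l\partial_r^k\Theta$. This proves (2).

\step{6} \emph{The unstable point.} By \eqref{close} and Proposition \ref{linear}, $\delta^{-1}\theta(T,r_*+\rho/T)$ converges to $-h_b(r_*)\Psi(\rho)$ in $L^2_{\rm loc}(d\rho)$. The limit tends to $0$ at $-\infty$ and is negative at $0$. By the mean value theorem and \eqref{grad}, there is a label $a_*$ with $|a_*|=r_*+O(1/T)$ at which $-\partial_r\Theta(T)\sim\delta T$.

At this label $\be$ is radial, and its component is close to $B'(r_*)/(2h_b(r_*))>0$. By \eqref{defe} and Step 5, $\dot\be$ is bounded, so (H) holds. We define $\sigma_0$ by $G(T)=-\sigma_0^2\,\be(T)$. Then $\sigma_0^2\sim\delta T$, while $|\dot F|\lesssim\delta$ and $|\dot G|+|G^\sharp|\lesssim\sigma_0^2$ by \eqref{grad}. For $L=\sigma_0^{1/4}$, the left side of \eqref{unst} is $O(L^{-3})$ on $[T,T+L/\sigma_0]$. This proves (3).
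\end{proof}

\section{Adding a short wave}\label{s:packet}

Let $X$ be a motion and $f=f[X]$. Denote by $P^E(t,x)$ its pressure in Eulerian variables. We regard \eqref{defP} as two equations for $(X,h)$:
\[
\ddot X+\Pi\nabla B(X)+h^{-1}\nabla P^E(X)=f(t,X),\qquad \tfrac12+\tfrac13\ddot h+\tfrac12\ddot\sB=h^{-2}P^E(t,X).
\]
Their linearizations, with $P^E$ and $f$ frozen, are
\begin{align*}
\Li_1(y,\eta)&=\ddot y+\big(\tfrac12\ddot\eta+\partial_t^2(\nabla B\cdot y)\big)\nabla B-\eta\,h^{-2}\nabla P+\big(\Pi\nabla^2B+h^{-1}\nabla^2P-\nabla f\big)y,\\
\Li_2(y,\eta)&=\tfrac13\ddot\eta+\tfrac12\partial_t^2(\nabla B\cdot y)+2Ph^{-3}\eta-h^{-2}\nabla P\cdot y .
\end{align*}
For a constant vector $m\neq0$ we set
\[
M=Fm,\qquad B_M=\nabla B\cdot M,\qquad\varkappa=|M|^2+\tfrac14B_M^2,\qquad E=\be\cdot M,\qquad \cc=m\cdot\nabla_a\Theta=G\cdot M .
\]

\begin{lemma}\label{ampl}
If $y=\alpha M$ and $\eta=\nu-\frac32\alpha B_M$, then
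\[
3\Li_2=\ddot\nu+\Omega^2\nu-3E\alpha,\qquad M\cdot\Li_1-\tfrac32B_M\Li_2=\partial_t(\varkappa\dot\alpha)-E(\nu-\cc\,\alpha).
\]
\end{lemma}

\begin{proof}
The first identity is a substitution. The same substitution shows that the second left side equals $\partial_t(\varkappa\dot\alpha)-E\nu+\mathcal U\alpha$, where $\mathcal U$ does not depend on $(\alpha,\nu)$. Applying $m\cdot\nabla_a$ to the equations of $X$, we see that $\Li_1$ and $\Li_2$ vanish on $(M,m\cdot\nabla_ah)$. This pair corresponds to $(\alpha,\nu)=(1,\cc)$. Hence $\mathcal U=E\cc$.
\end{proof}

We call \emph{amplitude equation} the following ODE, for the unknown $(\alpha,\varkappa\dot\alpha,\nu,\dot\nu)$:
\begin{equation}\label{AE}
\partial_t(\varkappa\dot\alpha)=E(\nu-\cc\,\alpha),\qquad\ddot\nu+\Omega^2\nu=3E\alpha .
\end{equation}

\begin{proposition}\label{packet}
For every $N\geq1$ there are $k$ and $C$, depending only on $N$, $C_H$ and $h_b$, with the following property. Let $X$ satisfy (H) on $I=[t_0,t_1]$, with $|I|\leq1$ and $|X|_{C^k(I\times\Di)}\leq K$, where $K\geq C$. Let $m$ and $\xi$ be constant vectors with $\xi\cdot m=0$ and with norms in $[1/K,K]$. Assume that for some $\gamma\in[1,K]$, at the label $a_*$:
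\begin{itemize}[label=--,itemsep=0pt]
\item the propagator of \eqref{AE} from $t'$ to $t\geq t'$ has norm at most $Ke^{\gamma(t-t')}$;
\item $(\alpha,\nu)$ is a solution of \eqref{AE} with $|(\alpha,\varkappa\dot\alpha,\nu,\dot\nu)|\leq Ke^{\gamma(t-t_1)}$.
\end{itemize}
If $K^C\leq\Lambda$ and $\Lambda^C\leq e^{\gamma|I|}$, then there is a motion $X'$ on $[0,t_1]$, equal to $X$ for $t\leq t_0$ and for $|a-a_*|\geq1/K$, such that:
\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item $|X'|_{C^N(I\times\Di)}\leq\Lambda^C$ and $|f[X']-f[X]|_{C^N}\leq\Lambda^{-1}$.
\item $X'-X$, $h'-h$, $P'-P$, $\be'-\be$ and their first time derivatives are bounded by $\Lambda^{-1/2}$.
\item At $a_*$, up to errors bounded by $\Lambda^{-1/2}$ together with their first time derivatives,
\begin{equation}\label{new}
F'=F(\mathrm{Id}+\alpha\,m\otimes\xi),\qquad\nabla_a\Theta'=\nabla_a\Theta+\nu\,\xi .
\end{equation}
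\end{enumerate}
\end{proposition}

\begin{proof}
The construction takes a number of steps that depends only on $N$. Below, $K^{O(1)}$ denotes a power of $K$ whose exponent depends only on $N$. We take $k$ and $C$ large enough at the end.

\step{1} \emph{Localization.} The coefficients of \eqref{AE} are bounded by $K^{O(1)}$, together with the derivatives we need. By Gronwall's lemma, the bound on the propagator holds, with $2K$ instead of $K$, on a disc $\Di'$ centred at $a_*$ of radius $K^{-O(1)}\leq1/K$. We extend $(\alpha,\nu)$ to $\Di'$ by solving \eqref{AE} with the same data at $t_0$. We then multiply it by a cutoff in $a$, supported in $\Di'$ and equal to $1$ near $a_*$.

A function of $(t,a,\vartheta)$, $2\pi$-periodic in $\vartheta$, will be called \emph{admissible} if it is supported in $\Di'$ and is bounded by $K^{O(1)}e^{\gamma(t-t_1)}$, together with the derivatives we need. Admissibility is preserved by products, by differentiation, and by multiplication by smooth functions of $X$ and its derivatives. By Duhamel's formula, \eqref{AE} with an admissible source and zero data has an admissible solution.

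\step{2} \emph{The expansion.} Let $\vartheta=\Lambda\,\xi\cdot(a-a_*)$, so that $\nabla_a$ acts on profiles as $\nabla_a+\Lambda\xi\partial_\vartheta$. Let $\bk=F^{-T}\xi$, which is orthogonal to $M$. We denote by $\langle\cdot\rangle$ the mean in $\vartheta$. We look for formal series
\[
X'=X+\sum_{n\geq1}\frac{X_n}{\Lambda^n},\qquad h'=h+\sum_{n\geq1}\frac{h_n}{\Lambda^n},\qquad
\pi=\sum_{n\geq2}\frac{\pi_n}{\Lambda^n},\qquad f'=f+\sum_{n\geq2}\frac{f_n(t,x)}{\Lambda^n},
\]
where $\langle X_n\rangle=0$ and $f_n$ does not depend on $\vartheta$. With $P'=P^E(t,X')+\pi$, the equations \eqref{defP} are
\begin{gather*}
\ddot X'+\Pi'\nabla B(X')+\frac{\nabla P^E(t,X')}{h'}+\frac{\operatorname{cof}(F')\nabla_a\pi}{h_b}=f'(t,X'),\\
\tfrac12+\tfrac13\ddot h'+\tfrac12\partial_t^2B(X')=\frac{P^E(t,X')+\pi}{h'^2},\qquad \det F'=\frac{h_b}{h'} .
\end{gather*}
At order $0$ they reduce to $\bk\cdot X_1=0$. Since $\operatorname{cof}(y\otimes\xi)\xi=0$ for every $y$, at order $n\geq1$ they read
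\begin{align}
\Li_1(X_n,h_n)+h^{-1}\bk\,\partial_\vartheta\pi_{n+1}&=f_n(t,X)+S^1_n,\label{E1}\\
\Li_2(X_n,h_n)&=h^{-2}\pi_n+S^2_n,\label{E2}\\
\bk\cdot\partial_\vartheta X_{n+1}+h^{-1}h_n&=S^3_n .\label{E3}
\end{align}
The sources only involve terms of index less than $n$, with two exceptions: $S^1_n$ also involves $\pi_n$, and $S^3_n$ also involves $X_n$.

Let us describe the second exception. With $\mathcal D=\xi_1\partial_2-\xi_2\partial_1$, we have
\[
\det F'=\partial_1X'\times\partial_2X'+\Lambda\,\partial_\vartheta X'\times\mathcal DX' .
\]
So $X_n$ enters $S^3_n$ through a linear term of mean zero, and through
\[
\partial_\vartheta X_1\times\mathcal DX_n+\partial_\vartheta X_n\times\mathcal DX_1,
\]
which is counted with a factor $\frac12$ if $n=1$. The mean of this expression is $\mathcal D\langle\partial_\vartheta X_1\times X_n\rangle$. As $X_1$ is parallel to $M$, the mean $\langle S^3_n\rangle$ depends on $X_n$ only through $\bk\cdot X_n$.

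We start with
\[
X_1=\alpha M\sin\vartheta,\qquad h_1=\big(\nu-\tfrac32\alpha B_M\big)\sin\vartheta,\qquad\pi_1=0,\qquad f_1=0 .
\]
Here $S^1_1=S^2_1=0$ and $\langle S^3_1\rangle=0$. By Lemma \ref{ampl}, \eqref{E2} and the component of \eqref{E1} along $M$ hold. The component of \eqref{E1} along $\bk$ gives $\pi_2-\langle\pi_2\rangle$, and \eqref{E3} gives $\bk\cdot X_2$.

Let $n\geq2$. Assume that the terms of index less than $n$ are known, as well as $\bk\cdot X_n$ and $\pi_n-\langle\pi_n\rangle$. We proceed in the following order.
\begin{itemize}[label=--,itemsep=0pt]
\item The mean of \eqref{E3} gives $\langle h_n\rangle$, and then the mean of \eqref{E2} gives $\langle\pi_n\rangle$.
\item By Lemma \ref{ampl}, the mean free parts of \eqref{E2} and of $M\cdot$\eqref{E1} form the system \eqref{AE} with an admissible source. Its solution with zero data completes $X_n$ and $h_n$.
\item The mean of \eqref{E1} defines $f_n$.
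\item The mean free parts of $\bk\cdot$\eqref{E1} and of \eqref{E3} give $\pi_{n+1}-\langle\pi_{n+1}\rangle$ and $\bk\cdot X_{n+1}$.
\end{itemize}
All the profiles obtained in this way, and the functions $f_n(t,X)$, are admissible.

\step{3} \emph{Truncation.} We stop the series of $X'$ at order $n_0+1$, and we define $h'$ and $P'$ exactly by \eqref{defP}. As profiles, they agree with their formal series up to $K^{O(1)}\Lambda^{-n_0-1}$. Hence, still as profiles and with the derivatives we need,
\[
\Res[X']=\Big(f+\sum_{n=2}^{n_0}\Lambda^{-n}f_n\Big)(t,X')+O\big(K^{O(1)}\Lambda^{-n_0}\big),
\]
and the remainder is supported in $\Di'$. We have $\det F'=\det F+O(K^{O(1)}/\Lambda)>0$, and $X'=X$ outside a compact set. So $X'(t,\cdot)$ is a proper local diffeomorphism of $\R^2$, and hence a diffeomorphism.

Substituting $\vartheta=\Lambda\xi\cdot(a-a_*)$ and composing with $X'^{-1}$ costs, in $C^N$, a power of $\Lambda$ that depends on $N$ but not on $n_0$. We fix $n_0$ so that the remainder contributes at most $\Lambda^{-2}$. The $f_n$ are already functions of $(t,x)$, and they contribute at most $K^{O(1)}\Lambda^{-2}$. This gives (1). Points (2) and (3) follow from the expansion, from the second formula for $\be$ in \eqref{defe}, and from $h_1+\frac32\nabla B\cdot X_1=\nu\sin\vartheta$.

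Finally we multiply $X'-X$ by a cutoff in time, which vanishes near $t_0$ and equals $1$ for $t\geq t_0+1/\gamma$. On $[t_0,t_0+1/\gamma]$, the functions $X'-X$, $\alpha$ and $\nu$ are $O(\Lambda^{O(1)}e^{-\gamma|I|})$ in $C^{N+5}$. The force in $C^N$ depends on the motion in $C^{N+5}$ with a Lipschitz constant $K^{O(1)}$. Since $\Lambda^C\leq e^{\gamma|I|}$, the three conclusions hold on this interval as well.
\end{proof}

\section{The cascade}\label{s:cascade}

\subsection{A model equation}

On an unstable interval, \eqref{AE} is close to the scalar equation
\begin{equation}\label{model}
(|M|^2\alpha')'=m_2M_2\,\alpha,\qquad M=\Phi(\tau)m,\qquad\tau\leq0 .
\end{equation}
Suppose that $\det\Phi=1$, $\Phi=\mathrm{Id}+O(e^{\tau/\sqrt2})$ and $m_2\neq0$. We write \eqref{model} as a system for $(\alpha,|M|^2\alpha')$. Its matrix is an integrable perturbation of a constant matrix with eigenvalues $\pm\rho_m$, where $\rho_m=|m_2|/|m|$. Hence its propagator from $\tau'$ to $\tau\geq\tau'$ is $O(e^{\rho_m(\tau-\tau')})$. It has a unique solution $\alpha_m$ equivalent to $e^{\rho_m\tau}$ at $-\infty$, and this solution depends continuously on $m$.

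We start from $\Phi_0=\mathrm{Id}$ and add two auxiliary waves, according to \eqref{new}. The first one has $m=(0,1)$, $\xi=(1,0)$ and $\alpha_m=e^\tau$. It produces
\[
\Phi_1=\begin{pmatrix}1&0\\e^\tau&1\end{pmatrix}.
\]
The second one has $\bar m=(1,-1)$ and $\bar\xi=(1,1)$. Let $\bar\alpha=\alpha_{\bar m}$ be the corresponding solution of \eqref{model} with $\Phi=\Phi_1$. For a constant $\lambda>0$ we set
\[
\Phi_2=\Phi_1\big(\mathrm{Id}+\lambda\,\bar\alpha\;\bar m\otimes\bar\xi\big).
\]
For the third wave we choose $m(\tau_*)=\Phi_2(\tau_*)^{-1}(1,0)$, so that $M_2$ vanishes at a given time $\tau_*$. The next lemma will allow us to make $\alpha'$ vanish at the same time. It is proved in the Appendix.

\begin{lemma}\label{shoot}
There are $\lambda>0$ and $\tau_1<\tau_2<0$ such that $m_2(\tau_*)>0$ for $\tau_*\in[\tau_1,\tau_2]$, and such that, for $\Phi=\Phi_2$, the number $\alpha'_{m(\tau_*)}(\tau_*)$ is positive for $\tau_*=\tau_1$ and negative for $\tau_*=\tau_2$.
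\end{lemma}

\subsection{One step}

\begin{proposition}\label{onestep}
Fix $C_H$. For every $N\geq1$ there are $k_N$ and $\mathsf L_N$ with the following property. Let $X$ satisfy (H) and be $(\sigma,L)$-unstable on $I=[t_0,t_1]$, with
\[
L\geq\mathsf L_N,\qquad|X|_{C^{k_N}(I\times\Di)}\leq\exp(L^{1/3}).
\]
Then there is a motion $X'$ on $[0,t_1]$, equal to $X$ for $t\leq t_0$ and for $|a-a_*|\geq1/L$, such that:
\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item $X'$ is $(\sigma',L^4)$-unstable on an interval $I'\subset(t_0,t_1]$, with $\sigma'\geq2\sigma$.
\item $|f[X']-f[X]|_{C^N}\leq\exp(-L^{1/3})$, and the same bound holds for the differences listed in Proposition \ref{packet}(2).
\item $|X'-X|_{C^l}\leq C_l\,e^{lL}$ for all $l$, where $C_l$ depends only on $l$.
\end{enumerate}
\end{proposition}

\begin{proof}
We apply Proposition \ref{packet} three times, with
\[
\log\Lambda=L^{1/2},\quad L^{2/3},\quad L^{5/6}.
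\]
The third application is made with $N+6$ derivatives, and each earlier one with the number of derivatives required by the next. This determines $k_N$. The quantities $\sigma$ and $|F^{\pm1}|$ at $a_*$ are at most $\exp(CL^{1/3})$. In the first application we can therefore take $K=\exp(CL^{1/3})$, and in the others a power of the previous $\Lambda$. We shall have $\gamma|I|\geq cL$. So the conditions on $\Lambda$ hold for $L$ large.

The errors in \eqref{new} remain $O(L^{-\infty})$ after multiplication by any power of $\exp(L^{1/3})$, and we omit them below. The intermediate motions satisfy (H) with constant $2C_H$. In Steps 1 to 3, everything is evaluated at $a_*$.

\step{1} \emph{Normalization.} Let $(v_1,v_2)$ be a basis that is orthonormal for the quadratic form $|v|^2+\frac14(\nabla B\cdot v)^2$ at time $t_0$, and such that
\[
\be(t_0)\cdot v_1=0,\qquad\se:=\be(t_0)\cdot v_2>0 .
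\]
We represent $M$ and $\Phi$ in this basis. We identify $m$ with the coordinates of $F(t_0)m$, and $\xi$ with the dual coordinates, so that $M=\Phi m$. We set $\tau=\sigma\se\,(t-t_1)\in[-\se L,0]$.

Let $X$ be the current motion, after $i=0$, $1$ or $2$ auxiliary waves. We claim that, for bounded $m$,
\begin{equation}\label{approx}
\begin{gathered}
\Phi=\Phi_i+O\big(L^{-2}+L^{-1}e^{\tau/2}\big),\qquad \cc=-\sigma^2\se\,\big(m_2+O(L^{-2})\big),\\
|\dot\Phi|\lesssim\sigma,\qquad|G|\lesssim\sigma^2,\qquad|G^\sharp|\lesssim\sigma^3 .
\end{gathered}
\end{equation}
For $i=0$ this follows from \eqref{unst}. Assume that it holds for some $i$. Since $|I|\leq L^{-2}$, (H) gives
\[
E=\se\,M_2+O(L^{-2}),\qquad\varkappa=M_1^2+M_2^2+O(L^{-2}).
\]
We write \eqref{AE} as a system in $\tau$ for $(\alpha,\varkappa\,\partial_\tau\alpha,\nu,\dot\nu)$. The entries of its matrix that involve $(\nu,\dot\nu)$, and the last two rows, are $O(1/\sigma)$. So this matrix differs by $O(1/L)$, in $L^1(d\tau)$, from that of \eqref{model} with $\Phi=\Phi_i$, completed by zeros.

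By Gronwall's lemma, the propagator is $O(e^{\rho_m(\tau-\tau')})$. Moreover, the solution which has the same data as $(\alpha_m,|M|^2\alpha_m',0,0)$ at $\tau=-\se L$ satisfies
\begin{equation}\label{comp}
(\alpha,\varkappa\,\partial_\tau\alpha,\nu,\dot\nu)=(\alpha_m,|M|^2\alpha_m',0,0)+O(L^{-1}e^{\rho_m\tau}).
\end{equation}
These bounds are uniform for $m$ in a compact subset of $\{m_2\neq0\}$. Thus Proposition \ref{packet} applies with $\gamma=\rho_m\sigma\se$.

For $i=0$ we apply it to the first auxiliary wave, and for $i=1$ to $\lambda$ times the second one. In both cases $\rho_m\geq1/\sqrt2$, and \eqref{new} and \eqref{comp} give \eqref{approx} for $i+1$.

\step{2} \emph{Choice of the third wave.} Let now $i=2$. Let $\tau_*\in[\tau_1,\tau_2]$, and let $t_*$ be the corresponding time. We choose $m$ so that $M_1(t_*)=1$ and $E(t_*)=0$ exactly. Then $m$ depends continuously on $\tau_*$, and $m=m(\tau_*)+O(1/L)$.

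By \eqref{comp} and Lemma \ref{shoot}, the continuous function $\tau_*\mapsto\dot\alpha(t_*)$ changes sign on $[\tau_1,\tau_2]$. We fix $t_*$ such that
\begin{equation}\label{zero}
E(t_*)=0,\qquad\dot\alpha(t_*)=0 .
\end{equation}
The pair $(\alpha_m,\alpha_m')(\tau_*)$ never vanishes, so by compactness $|\alpha(t_*)|\sim1$. We also have $|\cc|\sim\sigma^2$ and $\nu=O(1)$.

We take $\xi=F(t_*)^T\be(t_*)$, which is orthogonal to $m$ by \eqref{zero}. Then $\bk=F^{-T}\xi$ satisfies $\bk(t_*)=\be(t_*)$. We apply Proposition \ref{packet} to $A(\alpha,\nu)$, where $A=\pm L^{50}$. The sign is chosen so that
\[
\sigma'^2:=A\,(\alpha\cc-\nu)(t_*)>0 .
\]
Thus $\sigma'\sim L^{25}\sigma$.

\step{3} \emph{The new unstable interval.} Let $I'=[t_*,t_*+L^4/\sigma']$. On $I'$, the variable $z=\sigma(t-t_*)$ is $O(L^{-21})$. In particular $I'\subset(t_0,t_1]$, because $\tau_2<0$. By \eqref{zero}, \eqref{approx}, (H) and \eqref{AE}, we have successively
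\[
|E|\lesssim z,\qquad|\dot\alpha|\lesssim\sigma z^2,\qquad|\alpha-\alpha(t_*)|\lesssim z^3 .
\]
Since $(m\otimes\xi)^2=0$, the formulas \eqref{new} give
\begin{gather*}
F'(t)F'(t_*)^{-1}=F(t)F(t_*)^{-1}+A\big(\alpha(t)-\alpha(t_*)\big)\,M(t)\otimes\be(t_*),\\
G'=G+A(\nu-\alpha\cc)\,\bk,\qquad (G^\sharp)'=G^\sharp+A(\dot\nu-\alpha\,G^\sharp\cdot M)\,\bk .
\end{gather*}
As $\dot\cc=G^\sharp\cdot M$, the time derivative of $(\nu-\alpha\cc)\bk$ is $O(\sigma^3)$. The four terms of \eqref{unst}, for $X'$, $\sigma'$ and $I'$, are therefore bounded by a constant times
\[
z+|A|z^3,\qquad|A|^{-1/2}(1+|A|z^2),\qquad|A|^{-1}+z,\qquad|A|^{-1/2}
\]
respectively. Their sum is $O(L^{-13})$, which is less than $(L^4)^{-2}$. Since also $\sigma'\geq(L^4)^3$, this proves (1). Point (2) follows from Proposition \ref{packet}.

\step{4} \emph{Smoothing.} Let $W$ be the sum of the three perturbations. It satisfies $|W|_\infty\leq1$ and $|W|_{C^{N+6}}\leq\exp(CL^{5/6})$. We replace $W$ by its convolution with a space-time mollifier of width $e^{-L}$ that only uses past times. This changes $W$ by $O(e^{-L/2})$ in $C^{N+5}$. So (1) and (2) are preserved, and (3) now holds. This step prevents any loss of derivatives along the iteration.
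\end{proof}

\subsection{Proof of Theorem \ref{main}}

We start from the motion $X^0$ of Theorem \ref{steep}, with $L_0=\sigma_0^{1/4}$, which is comparable to a negative power of $\eps$. We take for $C_H$ twice the constant with which $X^0$ satisfies (H), and we set $L_n=L_0^{4^n}$.

Suppose that $X^1,\dots,X^n$ have been obtained by Proposition \ref{onestep}, and that $X^n$ is $(\sigma_n,L_n)$-unstable on $I_n=[t_0^n,t_1^n]$. The sum $\sum_i\exp(-L_i^{1/3})$ is small when $\eps$ is small, so $X^n$ satisfies (H) with constant $C_H$. Moreover, for every $k$,
\[
|X^n|_{C^k(I_n\times\Di)}\leq T^{C_k}+C_k\sum_{i<n}e^{kL_i}.
\]
Here $T\leq L_0^C$ and $L_{n-1}=L_n^{1/4}$. Hence the right side is at most $\exp(L_n^{1/3})$ as soon as $L_n$ exceeds a threshold that depends only on $k$.

Consequently there is an increasing sequence $\mathsf L_N'\to\infty$, independent of $\eps$ and $n$, such that Proposition \ref{onestep} applies to $X^n$ with the index $N$ whenever $L_n\geq\mathsf L'_N$. For $\eps$ small we have $L_0\geq\mathsf L_1'$. We use the largest admissible index $N_n$ to define $X^{n+1}$. Then $N_n\to\infty$. Furthermore, $N_n\geq N$ for all $n$ once $\eps<\eps_N$.

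The intervals $I_n$ are nested, and $t_0^n$ increases strictly to a time $T^*$ that belongs to all of them. One has $0<T^*-T\leq L_0/\sigma_0$, which tends to $0$ with $\eps$. Since $X^{n'}=X^n$ on $[0,t_0^n]$ for $n'\geq n$, the motions $X^n$ define a smooth motion $X$ on $[0,T^*)$. It coincides with $X^0$ for $t\leq T$ and for $|a-a_*|\geq1/L_0$. Its force is
\[
f=\sum_{n\geq0}\big(f[X^{n+1}]-f[X^n]\big).
\]
Each term is smooth on $[0,T^*]\times\R^2$, and the series converges in every $C^N$. For $\eps<\eps_N$, its sum is at most $2\exp(-L_0^{1/3})$ in $C^N$. It is supported in $t\geq T$ and in a disc of radius $O(1/L_0+\eps)$.

The bounds $|\zeta|_\infty\lesssim\delta$ and $|\dot X|_\infty\lesssim\eps$ follow from Theorem \ref{steep}(1) and Proposition \ref{onestep}(2). Finally $\nabla\zeta=G-\frac12\nabla B$, so \eqref{unst} gives
\[
|\nabla\zeta(t_0^n)|_\infty\gtrsim\sigma_n^2\geq4^n\sigma_0^2,\qquad\sigma_0^2\sim\eps T^{3/2}.
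\]
The case $n=0$ is point (1) of the theorem, and the limit $n\to\infty$ is the blow-up. It remains to undo the scaling of Section \ref{s:lag} and to choose $c$ small enough.\qed

\appendix

\section{Proof of Lemma \ref{shoot}}

For the second auxiliary wave, $M=(1,e^\tau-1)$ and $\bar m_2M_2=1-e^\tau\geq0$. So $\bar\alpha$ is positive and increasing on $\tau\leq0$. At $-\infty$ one has $\bar\alpha\sim e^{\tau/\sqrt2}$ and $\bar\alpha'\sim\bar\alpha/\sqrt2$. In particular $\bar\alpha\geq c_1e^\tau$ on $\tau\leq0$, for some $c_1>0$.

The second row of $\Phi_2$ is $(-\phi,\psi)$, where
\[
\phi=\lambda\,\bar\alpha\,(1-e^\tau)-e^\tau,\qquad\psi=1-e^\tau-\phi .
\]
For $\tau\leq-1$ we have $\phi\geq(c_1\lambda/2-1)e^\tau$, whereas $\phi(0)=-1$. We fix $\lambda$ so large that $c_1\lambda/2-1>e$. Then $\phi$ has a first zero $\tau_0\in(-1,0)$, and
\begin{equation}\label{mass}
\int_{-\infty}^{\tau_0}\phi\,d\tau>1 .
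\end{equation}
Let $\tau_*<\tau_0$, and denote by a star the values at $\tau_*$. Since $\det\Phi_2=1$,
\[
m=m(\tau_*)=(\psi_*,\phi_*),\qquad m_2=\phi_*>0,\qquad M_2=\phi_*\psi-\psi_*\phi .
\]

\medskip\noindent\emph{Choice of $\tau_1$.} Near $-\infty$, the function $\phi$ is positive and increasing, and $\psi$ is positive and decreasing. If $\tau_*$ is very negative, then $m_2M_2>0$ for all $\tau<\tau_*$. By \eqref{model}, $|M|^2\alpha_m'$ is then positive and increasing up to $\tau_*$. We take for $\tau_1$ such a value of $\tau_*$.

\medskip\noindent\emph{Choice of $\tau_2$.} Let $\tau_*$ increase to $\tau_0$. Then $\phi_*\to0$, while $\psi_*$ and $|m|$ tend to $1-e^{\tau_0}>0$. The function
\[
Y=\frac{|M|^2\alpha_m'}{\phi_*\,\alpha_m}-|m|
\]
tends to $0$ at $-\infty$ and solves the Riccati equation
\[
Y'=-\psi_*\phi+\phi_*\Big(\psi-\frac{(|m|+Y)^2}{|M|^2}\Big).
\]
The last bracket is $O(e^{\tau/\sqrt2}+|Y|+Y^2)$, uniformly for $\tau_*$ near $\tau_0$. For $\phi_*$ small, the integrated equation is a contraction on a ball of the space with norm $\sup_{\tau\leq0}e^{-\tau/\sqrt2}|Y|$. Its fixed point corresponds to a positive solution of \eqref{model} that is equivalent to $e^{\rho_m\tau}$ at $-\infty$, hence to $\alpha_m$. Therefore $\alpha_m>0$ and $Y(\tau)=-\psi_*\int_{-\infty}^\tau\phi+O(\phi_*)$. It follows from \eqref{mass} that
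\[
\frac{|M|^2\alpha_m'}{\phi_*\,\alpha_m}(\tau_*)\longrightarrow(1-e^{\tau_0})\Big(1-\int_{-\infty}^{\tau_0}\phi\,d\tau\Big)<0 .
\]
Any $\tau_2<\tau_0$ close enough to $\tau_0$ is suitable.\qed

\end{document}
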